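\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dM}{\partial M}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Well-posedness of the boundary value problem for $G_{2}$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we determine exactly when the boundary value problem for torsion-free $G_2$-structures is locally well posed, and we prove that this is the generic situation on every manifold. Throughout, $M$ is a compact, connected, oriented $7$-manifold with non-empty boundary. A positive $3$-form $\phi$ on $M$ determines a metric $g_\phi$ and a $4$-form $\Theta(\phi)=*_\phi\phi$. We call $\phi$ a {\it solution} if it is torsion-free, that is, if
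\[ d\phi=0,\qquad d\Theta(\phi)=0. \]
Unless we say otherwise, tensors are smooth up to the boundary and spaces of tensors have the $C^\infty$ topology. The pull-back of a form $\alpha$ to the boundary is written $\alpha|_{\dM}$.

Let $\cC$ and $\cE$ be the spaces of closed and of exact $3$-forms, and put
\[ \cE_0=\{d\alpha:\alpha\in\Omega^2(M),\ \alpha|_{\dM}=0\},\qquad \cD=\cC/\cE_0. \]
The image of $\phi$ in $\cD$ records $\phi|_{\dM}$ together with finitely many periods. It is the {\it enhanced boundary value} of \cite{D0}, \cite{D}. Let $\cM$ be the set of solutions modulo the identity component of the group of diffeomorphisms that fix $\dM$ pointwise. The boundary value problem asks us to invert the resulting map
\[ b:\cM\to\cD. \]

Donaldson \cite{D} proved that this problem is elliptic. The kernel of its linearisation at $\phi$ is therefore a finite-dimensional space $H_\phi$, and we call $\phi$ {\it non-degenerate} if $H_\phi=0$. His deformation theorem (\cite{D}, Theorem 2) says that under this hypothesis all data near $b(\phi)$ are attained by exactly one point of $\cM$ near $\phi$. For closed manifolds the corresponding hypothesis always holds \cite{J}, \cite{Hi}, but it fails for a flat spherical shell \cite{D0}. Donaldson suggested that it might hold in most situations. The argument he outlined depends on a description of $H_\phi$ which he established for domains in closed $G_2$-manifolds.

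Our results are as follows. They need no assumption on the topology of $M$, on the geometry of the boundary, or on the possibility of extending $\phi$ beyond it.
\begin{enumerate}
\item {\it The hypothesis is necessary, for each half of the conclusion separately.} If $b$ is injective on some neighbourhood of $\phi$, or is an open map on some neighbourhood of $\phi$, then $H_\phi=0$ (Theorem \ref{thm:converse}).
\item {\it The hypothesis is generic.} The non-degenerate solutions are open and dense among the solutions in each cohomology class. Moreover, for a residual set of boundary data, every solution is non-degenerate (Theorem \ref{thm:generic}).
\end{enumerate}

Both results depend on understanding deformations of $\phi$ in which the boundary value is allowed to move. The obstructions to these lie in a subspace $O_\phi\subset H_\phi$, which we identify as
\[ O_\phi\cong\ker\left(H^1(M,\dM;\cK)\to H^3(M,\dM)\right), \]
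where $\cK$ is the local system of vector fields preserving $\phi$. Shrinking $M$ slightly removes the rest of $H_\phi$, but it has no effect on $O_\phi$. The main work, in Section 4, is to show that certain quadratic forms attached to $O_\phi$ always have infinite index. One consequence is that an exact infinitesimal deformation is integrable precisely when its second-order obstruction vanishes (Theorem \ref{thm:cone}).

The closest earlier work concerns Einstein metrics on manifolds with $\pi_1(M,\dM)=0$, a condition which in our setting forces $O_\phi=0$. Anderson \cite{An} showed that the moduli space is then a manifold. An and Huang \cite{AH} used inward deformations of the domain to prove generic non-degeneracy for Anderson's boundary data, in dimension three and, under further conditions on the boundary, for Ricci-flat metrics in higher dimensions. The use of such deformations goes back to Smale \cite{Sm}, and the combination of unique continuation with Sard's Theorem is familiar from minimal surfaces \cite{Wh}. Quadratic obstructions caused by symmetries are well known in general relativity \cite{Mo}, \cite{AMM}, \cite{Kh}. Theorem \ref{thm:converse} is an analogue of the Morse--Littauer theorem that the exponential map is not injective near a conjugate point, and its last step follows Warner \cite{Wa}.

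\section{Review of the elliptic theory}

Fix a solution $\phi$. Let $V$ be three times Hitchin's volume functional and let $V_m$ be its $m$th derivative at $\phi$. This is a symmetric $m$-linear form on $\Omega^3(M)$, obtained by integrating an algebraic expression. Let $S$ be the bundle map equal to $\frac43,1,-1$ on $\Lambda^3_1,\Lambda^3_7,\Lambda^3_{27}$ respectively. The derivative of $\Theta$ is $*S$ (\cite{J}, Proposition 10.3.5), and
\[ V_1(u)=\int_M u\wedge\Theta(\phi),\qquad V_2(u,w)=\int_M u\wedge *Sw=\langle u,Sw\rangle. \]
Here $\langle\ ,\ \rangle$ is the $L^2$ inner product. We write $\|\ \|$ for its norm and $(\ ,\ )$ for the pointwise inner product. An {\it infinitesimal deformation}, on $M$ or on an open subset, is a $3$-form $u$ with $du=0$ and $d*Su=0$. The exact ones on $M$ form the space
\[ Z=\{u\in\cE: V_2(u,\cE_0)=0\}. \]

Let $\cX$ be the space of vector fields vanishing on $\dM$ and put $\Gamma=\{\cL_v\phi:v\in\cX\}$. Diffeomorphism invariance of $V$ gives, for $v\in\cX$,
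\begin{equation}\label{inv}
V_{m+1}(\cL_v\phi,u_1,\dots,u_m)+\sum_i V_m(u_1,\dots,\cL_vu_i,\dots,u_m)=0.
\end{equation}
If $u$ is closed then $\cL_vu=d(i_vu)$ lies in $\cE_0$. The cases $m=1,2$ therefore show that
\begin{equation}\label{null}
V_2(\Gamma,\cC)=0,\qquad V_3(\Gamma,Z,Z)=0.
\end{equation}
The two spaces in the Introduction are
\[ H_\phi=(Z\cap\cE_0)/\Gamma,\qquad O_\phi=\{h\in\cE_0:V_2(h,\cE)=0\}/\Gamma. \]
By Stokes' Theorem, $O_\phi$ is the subspace of $H_\phi$ on which $*Sh|_{\dM}=0$.

We need one piece of algebra. Recall that each hyperplane in a tangent space of $M$ inherits an $SU(3)$-structure from a choice of unit normal.

\begin{lem}\label{lem:alg}
Let $\xi$ be a unit covector and let $u$ be a $3$-form which restricts to zero on $\ker\xi$. Then $u=\xi\wedge i_w\phi+\xi\wedge a_8$, for a vector $w$ and a primitive $(1,1)$-form $a_8$ on $\ker\xi$. The restriction of $*Su$ to $\ker\xi$ has norm $|a_8|$, and $(u,Su)=-|a_8|^2$.
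\end{lem}
\begin{proof}
The restrictions of the forms $i_w\phi$ make up the orthogonal complement of the primitive $(1,1)$-forms, which gives the decomposition. By the equivariance of $\Theta$ we have $*S(\xi\wedge i_w\phi)=\xi\wedge i_w\Theta(\phi)$, and this restricts to zero. The forms $\xi\wedge a_8$ make up an irreducible $8$-dimensional representation of $SU(3)$, so they lie in $\Lambda^3_{27}$, where $S=-1$.
\end{proof}

It follows that the gauge-fixed system
\begin{equation}\label{system}
du=0,\qquad d*Su=0,\qquad \pi_7d^*u=0
\end{equation}
has injective symbol. Indeed the first two symbol equations give $u=\xi\wedge i_w\phi$, and the third then gives $|u|^2=(i_\xi u,i_w\phi)=0$.

Define
\[ T=\cE_0\cap\Gamma^\perp,\qquad X=\cE\cap\Gamma^\perp, \]
noting that orthogonality to $\Gamma$ is the last equation in (\ref{system}). A superscript $s$ will denote completion in the Sobolev norm $L^2_s$. By Hodge theory (\cite{Sc}, Section 2.4), the orthogonal projection onto $\cE_0$ is bounded in each $L^2_s$, and elements of $\cE_0$ have primitives with zero pull-back, depending linearly on them and gaining one derivative. The projection onto $\Gamma$ is found by solving a Dirichlet problem for $v$. This problem is coercive by Korn's inequality, and it is uniquely soluble because a Killing field vanishing on $\dM$ is zero (\cite{D}, Lemma 5). So the orthogonal projection $\Pi$ onto $T$ is bounded in each $L^2_s$. Put $R=\Pi S$. Then $Z$ is the kernel of $R$ on $\cE$, and we can regard $H_\phi$ and $O_\phi$ as subspaces of $T$.

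The next statement is a version of Donaldson's ellipticity theorem. We need it for weak solutions, so we explain how it follows from his formulae.

\begin{prop}\label{prop:lin}
Let $s\geq0$ be an integer.
\begin{enumerate}
\item The kernel of $R$ on $T^s$ is the finite-dimensional space $H_\phi$, and $R$ is an automorphism of $T^s\cap H_\phi^\perp$.
\item Suppose that $h\in T^0$ and $w\in L^2$ satisfy $V_2(h,\cdot)=\langle w,\cdot\rangle$ on $\cE_0$. Then $h$ is locally in $L^2_s$, up to the boundary, wherever $w$ is.
\item The image of $R:\cE^s\to T^s$ is $T^s\cap O_\phi^\perp$. On this image there is a bounded right inverse $G$, independent of $s$, with values in the sum of $T^s$ and a finite-dimensional subspace of $X$.
\end{enumerate}
\end{prop}
\begin{proof}
By \cite{D}, Propositions 1 and 2, we have $d^*\pi_{14}d=\frac23d^*d$ on $\Omega^1$, while $d^*Sd$ is zero on $\Omega^2_7$ and equals $-\Delta+\frac32\pi_{14}dd^*$ on $\Omega^2_{14}$. Let $\cA$ be the space of $L^2_1$ sections of $\Lambda^2_{14}$ whose pull-back to $\dM$ has no primitive $(1,1)$ part. Choose a bundle map $E:\Lambda^2_{14}\to\Lambda^2$, with $\pi_{14}E=1$, such that $E\alpha|_{\dM}=0$ for $\alpha\in\cA$. Put
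\[ I(\alpha,\beta)=-V_2(dE\alpha,dE\beta)+\tfrac32\langle d^*\alpha,d^*\beta\rangle. \]

Consider first the flat half-space $\{t\leq0\}\subset\bR\times\bC^3$. In the notation of \cite{D}, Lemmas 1 and 4, we have $\alpha=2a\wedge dt-\chi_6(a)+\alpha_8$, where $|\alpha|^2=6|a|^2+|\alpha_8|^2$ and the symbol of $d^*\chi_6$ on $\bC^3$ is Hermitian with eigenvalues $0,\pm|\xi|$. On the boundary $\alpha_8=0$, and $d^*\alpha$ pulls back to $2\partial_ta-d^*\chi_6(a)$. When we integrate by parts the terms in $\partial_ta$ cancel, leaving
\[ I(\alpha,\alpha)=\|\nabla\alpha\|^2-3\int_{t=0}(d^*\chi_6(a),a)\ \geq\ \|\nabla\alpha\|^2-3\|\nabla a\|^2\ \geq\ \tfrac12\|\nabla\alpha\|^2. \]
Here we have used the trace inequality $\int|\xi|\,|\hat a(0,\xi)|^2d\xi\leq\|\nabla a\|^2$. Freezing coefficients, we obtain G{\aa}rding's inequality for $I$ on $\cA$ over $M$.

Now let $h=d\gamma\in T^0$, with $\gamma\in L^2_1$ the primitive given by Hodge theory. Let $d\eta$ be the orthogonal projection of $\pi_{14}\gamma$ to the derivatives of $1$-forms with zero pull-back. Then $\alpha=\pi_{14}(\gamma-\frac32d\eta)$ lies in $\cA$ and satisfies $d^*\alpha=0$. The difference $\gamma-\frac32d\eta-E\alpha$ has the form $i_v\phi$ with $v\in\cX^1$, so $h=\Pi\,dE\alpha$. Hence
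\[ -V_2(h,h)=I(\alpha,\alpha)\geq C^{-1}\|h\|^2-C\|\alpha\|^2. \]
The map $h\mapsto\alpha$ is compact into $L^2$, so the self-adjoint operator $R$ on $T^0$ is Fredholm.

In the situation of the second item we have $I(\alpha,\beta)=-\langle w,dE\beta\rangle$ for all $\beta\in\cA$. Local regularity for coercive variational problems, applied to $\alpha$ and then to the Dirichlet problem defining $\Pi$, proves that item, and the first item follows. For the third, $R(X)$ contains $T\cap H_\phi^\perp$ and its annihilator in $H_\phi$ is $O_\phi$. We define $G$ by the first item on $H_\phi^\perp$, and by choosing preimages in $X$ on $H_\phi\cap O_\phi^\perp$.
\end{proof}

The same space $T$ can be used at nearby structures. If $\phi'$ is closed and $C^1$-close to $\phi$ then
\begin{equation}\label{split}
\cE_0^0=T^0\oplus\{\cL_v\phi':v\in\cX^1\},
\end{equation}
since $(h,v)\mapsto h+\cL_v\phi'$ is a small perturbation of an isomorphism. Let $V_2'$ be the Hessian of $V$ at $\phi'$. If $\phi'$ is a solution, then (\ref{split}) and Proposition \ref{prop:lin} for $\phi'$ identify $H_{\phi'}$ with the null space of $V_2'$ on $T^0$, and $O_{\phi'}$ with $\{h\in T^0:V_2'(h,\cE)=0\}$. The form $V_2'$ remains invertible on $T^0\cap H_\phi^\perp$. Eliminating this block leaves a symmetric form $J(\phi')$ on $H_\phi$, depending smoothly on $\phi'\in C^0$, with
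\begin{equation}\label{schur}
J(\phi+u)=V_3(u,\cdot,\cdot)+O(\|u\|_{C^0}^2).
\end{equation}
For solutions $\phi'$ near $\phi$ we have $\dim H_{\phi'}=\dim\ker J(\phi')$. In particular non-degeneracy is an open condition.

\section{Cauchy data and local symmetries}

We say that an infinitesimal deformation is {\it trivial} on an open set if it has the form $\cL_v\phi$ there, and we call a local solution of $\cL_v\phi=0$ a {\it symmetry}.

\begin{prop}\label{prop:uc}
\begin{enumerate}
\item Let $u$ be an infinitesimal deformation near $\dM$ with $u|_{\dM}=0$ and $*Su|_{\dM}=0$. Then $u=\cL_v\phi$ near $\dM$, for some $v\in\cX$.
\item The symmetries form a local system $\cK$ on the interior of $M$. An infinitesimal deformation on a connected open subset $U$ of the interior which is trivial near one point is locally trivial. It is trivial if $U$ is simply connected.
\end{enumerate}
\end{prop}
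\begin{proof}
The first item comes down to the infinitesimal version of Biquard's unique continuation theorem (\cite{Bi}, Th\'eor\`eme 4), and we follow his method. Let $t$ be the distance to $\dM$ and let $\gamma$ be the variation of the metric induced by $u$. Solving ordinary differential equations for $v\in\cX$ and subtracting $\cL_v\phi$, we can assume that $\gamma(\partial_t,\cdot)=0$. In this gauge Lemma \ref{lem:alg} shows that $u$ is determined pointwise by the restrictions of $u$ and $*Su$ to the level sets of $t$. Both forms are closed, so the $t$-derivatives of these restrictions are tangential derivatives of $i_{\partial_t}u$ and $i_{\partial_t}{*Su}$. By induction, $u$ vanishes to infinite order at $t=0$.

The Ricci tensor of a $G_2$-structure is expressed by the torsion and its derivative \cite{Br}, so $\gamma$ solves the linearised Ricci-flat equation. Write $W=\operatorname{div}\gamma$ and let $P_j$ stand for any linear differential operator of order at most $j$. That equation, and its normal components (the linearised Riccati and Codazzi equations), give
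\begin{gather*}
\nabla^*\nabla\gamma=\nabla^2\tr\gamma-\cL_Wg+P_0\gamma,\\
\partial_t^2\tr\gamma=\partial_t(P_0\gamma)+P_0\gamma,\qquad \partial_t(W-d\tr\gamma)=P_1\gamma.
\end{gather*}
Put $\psi(t)=e^{-\mu t}$, with $\mu$ large and fixed. Let $\|\gamma\|_j$ be the sum of the $L^2$ norms of $e^{\tau\psi}\nabla^i\gamma$ over a thin collar $\{t\leq\delta\}$, for $i\leq j$. Integration from $t=0$ has norm $O(\tau^{-1})$ with this weight. Using the last two equations to estimate the right hand side of the first, we get
\[ \|\nabla^*\nabla\gamma\|_0\leq C\left(\tau^{-1}\|\gamma\|_2+\|\gamma\|_1\right). \]
Extend the metric smoothly to $t<0$, extend $\gamma$ by zero, and cut it off between $t=\delta$ and $t=2\delta$. The Carleman estimate for the Laplacian (\cite{Ho}, Chapter VIII) gives
\[ \tau^{-1/2}\|\gamma\|_2+\tau^{1/2}\|\gamma\|_1\leq C\|\nabla^*\nabla\gamma\|_0+Ce^{\tau\psi(\delta)}. \]
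Letting $\tau\to\infty$ we find that $\gamma=0$ on the collar. There $u$ is a section of $\Lambda^3_7$, so $Su=u$ and $u$ is harmonic. The same Carleman estimate now shows that $u=0$ near $\dM$.

The second item uses Nomizu's argument \cite{No}. The metric, and hence $\phi$, is real analytic in harmonic coordinates \cite{DK}. On a small coordinate ball we can subtract a trivial deformation so that $u$ solves (\ref{system}), and then $u$ is analytic too. If $\cL_v\phi=u$ near a point of the ball, then $(v,\nabla v)$ satisfies a linear inhomogeneous ordinary differential equation, with analytic coefficients, along the rays from that point. Solving it extends $v$ analytically over the ball, and the equation $\cL_v\phi=u$ persists. The extension is unique. Thus $v$ can be continued along every path in $U$. This gives the statements about $u$, and the case $u=0$ gives the statement about $\cK$.
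\end{proof}

\begin{prop}\label{prop:O}
Every element of $O_\phi$ is represented by a locally trivial deformation which vanishes near $\dM$, and
\[ O_\phi\cong\ker\left(H^1(M,\dM;\cK)\to H^3(M,\dM)\right). \]
\end{prop}
\begin{proof}
Identify relative cohomology with the compactly supported cohomology of the interior. The sheaf of vector fields is fine, and its quotient by $\cK$ is the sheaf of locally trivial deformations. So $H^1(M,\dM;\cK)$ is the space of compactly supported locally trivial deformations, modulo the forms $\cL_v\phi$ with $v$ compactly supported. The map in the statement takes such a deformation to its de Rham class, which vanishes exactly when the deformation lies in $\cE_0$. The kernel therefore maps to $O_\phi$, and Proposition \ref{prop:uc} says that this map is onto. It is injective because, if $v\in\cX$ and $\cL_v\phi=0$ near $\dM$, then $v=0$ near $\dM$.
\end{proof}

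The remaining part of $H_\phi$ is detected by moving the boundary. Let $\nu$ be the outward unit normal.

\begin{prop}\label{prop:shrink}
Let $v$ be a vector field equal to $\nu$ on $\dM$. For $h\in H_\phi$,
\begin{equation}\label{hadamard}
V_3(\cL_v\phi,h,h)=\int_{\dM}\bigl|\,{*Sh}|_{\dM}\bigr|^2.
\end{equation}
If $f_r:M\to M$ is the flow of $-v$ and $\phi_r=f_r^*\phi$, then $H_{\phi_r}=O_{\phi_r}\cong O_\phi$ for all small $r>0$.
\end{prop}
\begin{proof}
The pointwise form of (\ref{inv}) expresses $\cL_v(h\wedge*Sh)$ as the integrand of $V_3(\cL_v\phi,h,h)$ plus $2\,d(i_vh)\wedge*Sh$. Since $*Sh$ is closed,
\[ V_3(\cL_v\phi,h,h)=\int_{\dM}i_\nu(h\wedge*Sh)-2\int_{\dM}i_\nu h\wedge*Sh. \]
As $h|_{\dM}=0$, both boundary integrals equal $\int_{\dM}(h,Sh)$, and (\ref{hadamard}) follows from Lemma \ref{lem:alg}.

The form (\ref{hadamard}) has null space $O_\phi$. By (\ref{schur}) it is the limit of $-r^{-1}J(\phi_r)$, so $\dim H_{\phi_r}\leq\dim O_\phi$ for small $r>0$. On the other hand $f_r(M)$ differs from $M$ by a collar, so $O_{\phi_r}\cong O_\phi$ by Proposition \ref{prop:O}.
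\end{proof}

\section{The obstructions--quadratic theory}

We say that a quadratic form has {\it infinite index} if it is positive definite on subspaces of arbitrarily large dimension. In this section we prove that two kinds of form attached to $O_\phi$ have this property. The plan is to concentrate a class in $O_\phi$ in a thin slab, and to test it against deformations which decay rapidly across the slab in opposite directions.

\subsection{Concentrating an obstruction}

Let $\lambda$ represent a non-zero element of $O_\phi$ as in Proposition \ref{prop:O}. On the universal cover of the interior we have $\lambda=\cL_v\phi$ for some $v$. On each component $N_i$ of the preimage of a thin collar, $v$ agrees with a globally defined symmetry $l_i$. The $l_i$ are not all equal. Otherwise $v-l_i$ would vanish on all these components, so it would be invariant under deck transformations and $\lambda$ would lie in $\Gamma$.

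Fix $i,j$ with $l=l_j-l_i\neq0$ and a point $p$ with $l(p)\neq0$. Multiply $\lambda$ by a positive constant so that $|l(p)|=1$. Join the boundary components belonging to $N_i$ and $N_j$ by a path which follows the flow line of $l$ near $p$. By general position we can assume that the path projects to an embedded arc in $M$, which meets $\dM$ transversally and only at its ends. Let $Y$ be a thin tubular neighbourhood of the arc, and regard $p$, $v$, $l_i$ and $l$ as living on $Y$. We can take a segment of $Y$ centred at $p$ to be a coordinate cylinder
\[ \{(t,z)\in\bR\times\bC^3:|t|<\delta_0,\ |z|<3\delta\},\qquad 2\delta<\delta_0<1, \]
in which $l=\partial_t$ and the value of $\phi$ at the origin is
\[ \omega\wedge dt+\im(dz_1dz_2dz_3),\qquad\omega=\sum dx_a\wedge dy_a. \]
The coefficients of $\phi$ in these coordinates do not depend on $t$.

By a {\it step function} we mean a smooth function $\chi$ on $Y$ which equals $0$ before the segment, equals $1$ after it, and in the segment is a function of $t$ with $\chi'$ compactly supported. The field $v-l_i-\chi l$ vanishes near both ends of $Y$. Cut it off away from the arc and subtract the corresponding element of $\Gamma$ from $\lambda$. After making $Y$ thinner we have
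\begin{equation}\label{tube}
\lambda=\cL_{\chi l}\phi=d\chi\wedge i_l\phi\quad\text{on }Y.
\end{equation}

Let $Y'\subset Y$ be a thinner tube, given in the segment by $|z|<2\delta$, and let $\beta$ be a function supported in $Y$ and equal to $1$ on $Y'$. For small $\eps>0$ let $\chi_\eps$ be the step function $\chi(t/\eps)$ and put
\begin{equation}\label{squeeze}
\lambda_\eps=\lambda+\cL_{\beta(\chi_\eps-\chi)l}\,\phi.
\end{equation}
This represents the same element of $O_\phi$. It is $O(\eps^{-1})$ uniformly on $M$, and equals $d\chi_\eps\wedge i_l\phi$ on $Y'$. Removing the slab $|t|\leq\eps$ from $Y'$ leaves two half-tubes, each of which reaches $\dM$. Let $K_\eps$ be the complement in $M$ of these half-tubes and of a fixed thin open collar. Then $\lambda_\eps$ is supported in $K_\eps$.

\subsection{Oscillating deformations}

Fix an integer $N\geq1$ and consider the real $4N$-dimensional space of functions
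\[ F(\zeta)=\sum_{0<|j|\leq N}a_je^{j\zeta},\qquad a_j\in\bC. \]
Write $F=F_++F_-$ according to the sign of $j$. All estimates below are for $\eps\to0$, uniformly for $F$ in bounded sets. Put $\zeta=t+ix_1$ and $\sigma=dx_2\wedge dy_2-dx_3\wedge dy_3$. Choose a compactly supported function $\rho$ on $\bR^7$ equal to $1$ near the origin, let $\rho_\eps(t,z)=\rho(t/\sqrt\eps,z/\sqrt\eps)$, and define
\[ q[F]=d\left(\eps^{-1}\rho_\eps\,\re F(\zeta/\eps)\,\sigma\right). \]
The forms $q_\pm=q[F_\pm]$ are large in the cylinders
\[ D_\pm=\{2\eps\leq\pm t\leq2\eps+\delta,\ |z|\leq\delta\}, \]
which lie in the two half-tubes. Outside $D_\pm$ the form $q_\pm$ is $O(\eps^{-2}e^{-|t|/\eps})$ and is supported where $|z|=O(\sqrt\eps)$, so it is bounded in $L^2(M\setminus D_\pm)$.

For the constant model structure, $dt\wedge\sigma$ and $dx_1\wedge\sigma$ lie in $\Lambda^3_{27}$. So in that model the Cauchy--Riemann equations show that $*S(d\re F\wedge\sigma)$ equals $d\im F\wedge dy_1\wedge\sigma$, up to a fixed sign. With this sign, let $\eta_\pm$ be the closed $4$-form $d(\eps^{-1}\rho_\eps\im F_\pm(\zeta/\eps)\,dy_1\wedge\sigma)$, and put $e_\pm=*Sq_\pm-\eta_\pm$. The terms in $e_\pm$ come from derivatives of $\rho_\eps$ and from the variation of the coefficients of $\phi$. Both have relative size $O(\sqrt\eps)$, so
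\begin{equation}\label{error}
\|e_\pm\|_{L^2(M\setminus D_\pm)}+\eps\,\|de_\pm\|_{L^2(M\setminus D_\pm)}=O(\sqrt\eps).
\end{equation}

The next lemma replaces these forms by global infinitesimal deformations. It is an approximation statement of Runge type, proved by the duality method of Lax and Malgrange. The pairing of such approximations with oscillating data is borrowed from inverse problems \cite{KV}.

\begin{lem}\label{lem:runge}
For each small $\eps$ there is a linear map $F\mapsto u[F]\in Z$ with
\[ \|u[F]-q[F]\|_{L^2(K_\eps)}=O(\sqrt\eps). \]
\end{lem}
\begin{proof}
It suffices to approximate $q_\pm$ for $F$ in a basis. By duality, we have to show that $\langle w,q_\pm\rangle=O(\sqrt\eps)$, uniformly for $w\in L^2$ supported in $K_\eps$, orthogonal to $Z$ and of norm $1$.

Let $h\in T^0\cap O_\phi^\perp$ represent the functional $\langle w,G(\cdot)\rangle$. Then $\|h\|\leq C$, with $C$ independent of $\eps$ and $w$. For $e\in\cE$ we have $e-GRe\in Z$, so
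\[ \langle w,e\rangle=\langle h,Re\rangle=V_2(h,e). \]
By Proposition \ref{prop:lin}, $h$ is a smooth infinitesimal deformation outside $K_\eps$. We have $h|_{\dM}=0$, and since $e$ runs over {\it all} exact forms we also have $*Sh|_{\dM}=0$. Proposition \ref{prop:uc} now shows that $h$ is trivial on each half-tube. In particular $h=\cL_v\phi$ on $D_\pm$, for a smooth field $v$.

By Korn's inequality we can subtract a symmetry from $v$ so that $\|v\|_{L^2_1(D_\pm)}\leq C\|h\|$. The constant is independent of $\eps$, because changing $\eps$ translates $D_\pm$ in $t$, which preserves $\phi$. Extend $v$ to a field compactly supported in the segment and bounded in $L^2_1$. The form $h'=h-\cL_v\phi$ is bounded in $\cE_0^0$ and vanishes on $D_\pm$. Using (\ref{null}), the fact that $\eta_\pm$ is closed, and (\ref{error}), we get
\[ \langle w,q_\pm\rangle=V_2(h',q_\pm)=\int_{M\setminus D_\pm}h'\wedge e_\pm=O(\sqrt\eps).\qedhere \]
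\end{proof}

\begin{prop}\label{prop:index}
For each non-zero $\lambda\in O_\phi$ the quadratic form $u\mapsto V_3(\lambda,u,u)$ has infinite index on $Z$, and on $Z\cap X$.
\end{prop}
\begin{proof}
We first compute in the constant model. Let $\xi=\xi_0dt+\xi_1dx_1$, and similarly $\xi'$. The integrand of $V_2(\xi\wedge\sigma,\xi'\wedge\sigma)$ is $-2(\xi,\xi')$. The field $t\partial_t$ has divergence $1$, and its Lie derivative takes $\phi$ to $dt\wedge\omega$ and $\xi\wedge\sigma$ to $\xi_0\,dt\wedge\sigma$. So the pointwise form of (\ref{inv}) shows that the integrand of $V_3(dt\wedge\omega,\xi\wedge\sigma,\xi'\wedge\sigma)$ is
\[ -2(\xi,\xi')+4\xi_0\xi_0'=2(\xi_0\xi_0'-\xi_1\xi_1'). \]
When $\xi=d\re F$ and $\xi'=d\re\tilde F$ this is $2\re(F'\tilde F')$.

On the support of $\rho_\eps$ we have $\lambda_\eps=\chi_\eps'(t)\,(dt\wedge\omega+O(\sqrt\eps))$. Therefore
\[ \eps\,V_3(\lambda_\eps,q[F],q[\tilde F])=2\eps^{-3}\int\chi_\eps'(t)\,\rho_\eps^2\,\re(F'\tilde F')(\zeta/\eps)+O(\sqrt\eps). \]
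Rescale $t$ by $\eps$ and $z$ by $\sqrt\eps$. The non-constant terms of $F'\tilde F'$ then oscillate in $x_1$ with frequency at least $\eps^{-1/2}$, and their contribution tends to zero. If $\tilde a_j$ are the coefficients of $\tilde F$, we obtain
\begin{equation}\label{limit}
\eps\,V_3(\lambda_\eps,q[F],q[\tilde F])\ \longrightarrow\ \{F,\tilde F\}=-c\sum_jj^2\re(a_j\tilde a_{-j}),
\end{equation}
where $c=2\int_{\bC^3}\rho(0,z)^2>0$. The limit pairs the spaces of $F_+$ and $F_-$ perfectly and vanishes on each of them, so it has signature $(2N,2N)$.

By (\ref{null}) we can replace $\lambda$ by $\lambda_\eps$ in $V_3(\lambda,u[F],u[F])$. Since $\eps\lambda_\eps$ is bounded and supported in $K_\eps$, Lemma \ref{lem:runge} gives $\eps V_3(\lambda,u[F],u[F])\to\{F,F\}$. For small $\eps$ we get a positive subspace of dimension $2N$, and $N$ was arbitrary. Finally $Z=(Z\cap X)\oplus\Gamma$, and $\Gamma$ lies in the null space.
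\end{proof}

\subsection{Deforming a solution together with a null vector}

For Theorem \ref{thm:converse} we will have to remove $O_\phi$ while keeping the solution degenerate. This leads to a second quadratic form. Let $\kappa,\lambda\in\cE_0$ represent elements of $O_\phi$, and suppose that $y\in\cE_0$ satisfies
\begin{equation}\label{yeq}
V_2(y,e)+V_3(\kappa,\lambda,e)=0\quad\text{for all }e\in\cE.
\end{equation}
Let $\cN$ be the space of pairs $(u,h)\in Z\times\cE_0$ with
\begin{equation}\label{heq}
V_2(h,w)+V_3(\kappa,u,w)=0\quad\text{for all }w\in\cE_0,
\end{equation}
and define on $\cN$
\[ \cQ(u,h)=V_3(y,u,u)+V_4(\kappa,\lambda,u,u)+2V_3(\lambda,u,h). \]
By (\ref{null}) and Proposition \ref{prop:lin}, equation (\ref{heq}) can be solved for $h$ exactly when $V_3(\kappa,u,H_\phi)=0$. So the projection of $\cN$ has finite codimension in $Z$.

\begin{prop}\label{prop:index2}
If $\kappa$ and $\lambda$ are non-zero in $O_\phi$ then $\cQ$ has infinite index on $\cN\cap(X\times T)$.
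\end{prop}
\begin{proof}
We begin with the gauge freedom. For $v\in\cX$ and $(u,h)\in\cN$, equations (\ref{inv}), (\ref{yeq}) and (\ref{heq}) give
\begin{gather*}
V_3(\cL_v\phi,u,h)=V_3(\kappa,u,\cL_vu),\qquad V_3(\cL_v\phi,\lambda,h)=V_3(\kappa,u,\cL_v\lambda),\\
V_3(\cL_v\phi,y,u)=V_3(\kappa,\lambda,\cL_vu).
\end{gather*}
After these substitutions, each of the following assertions is an instance of (\ref{inv}) or (\ref{null}).
\begin{itemize}
\item The pairs $(\cL_v\phi,\cL_v\kappa)$ and $(0,\cL_v\phi)$ lie in $\cN$, and in the null space of $\cQ$.
\item Equations (\ref{yeq}), (\ref{heq}) and the value of $\cQ$ are preserved if we add $(\cL_v\phi,\cL_v\lambda,\cL_vu)$ to $(\kappa,y,h)$, or add $(\cL_v\phi,\cL_v\kappa)$ to $(\lambda,y)$, or add $\cL_v\phi$ to $y$.
\end{itemize}
By the first it suffices to prove that $\cQ$ has infinite index on $\cN$. By the second we are free to change the representatives.

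As in Section 4.1, $\kappa$ and $\lambda$ define non-constant families of symmetries $k_i$ and $l_i$. For any two non-constant functions on a set there is a pair of points which both of them separate. So we can choose $i,j$ such that $k=k_j-k_i$ and $l=l_j-l_i$ are both non-zero, and by analyticity we can choose $p$ where neither vanishes. Rescale $(\lambda,y)$ so that $|l(p)|=1$ and construct the tube $Y$. Rotating the coordinates by $SU(3)$, we can assume that $\mu=d\zeta(k(p))$ is not zero.

Take step functions $\chi^-,\chi^+$ whose derivatives are supported in $t<0$ and $t>0$ respectively. As in (\ref{tube}), arrange that $\kappa$ and $\lambda$ vanish near $\dM$ and that
\[ \kappa=d\chi^-\wedge i_k\phi,\qquad\lambda=d\chi^+\wedge i_l\phi\qquad\text{on }Y. \]
Their supports in $Y$ are disjoint. So (\ref{yeq}) says that $y$ is an infinitesimal deformation on $Y$ and near $\dM$, with $*Sy|_{\dM}=0$. By Proposition \ref{prop:uc} we can treat $y$ in the same way. Thus we assume that $y$ vanishes near $\dM$ and, after thinning $Y$ again, that $y=d\chi^+\wedge i_n\phi$ on $Y$ for a symmetry $n$, possibly zero.

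Now define $\kappa_\eps,\lambda_\eps,y_\eps$ as in (\ref{squeeze}). The vector field which changes $\kappa$ is supported in the half $t<0$ of the segment, where $\lambda=0$. The one which changes $\lambda$ is supported in the half $t>0$, where $\kappa_\eps=0$. So neither adds anything to $y$, and we may compute $\cQ$ with the triple $(\kappa_\eps,\lambda_\eps,y_\eps)$. All three forms are $O(\eps^{-1})$ and supported in $K_\eps$, and the product $|\kappa_\eps||\lambda_\eps|$ is bounded. For $u=u[F]$ and any $h$ solving (\ref{heq}) this gives
\begin{equation}\label{Qmain}
\eps^2\cQ(u,h)=2\eps^2V_3(\lambda_\eps,u,h)+O(\eps).
\end{equation}

It remains to find $h$. Near $p$ put $v_-=\chi^-_\eps k$ and $v_+=(\chi^-_\eps-1)k$. These fields are bounded, $v_\pm$ vanishes on $D_\pm$, and $\cL_{v_\pm}\phi=\kappa_\eps$ on the support of $q_\pm$. The form
\[ h_0=\cL_{v_-}q_-+\cL_{v_+}q_+\in\cE_0 \]
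has $\|h_0\|=O(\eps^{-1})$. For $w\in\cE_0$, (\ref{inv}) and Stokes' Theorem give
\[ V_2(\cL_{v_\pm}q_\pm,w)+V_3(\kappa_\eps,q_\pm,w)=-V_2(q_\pm,\cL_{v_\pm}w)=\int_M i_{v_\pm}w\wedge de_\pm. \]
By (\ref{error}) and Lemma \ref{lem:runge}, the functional $w\mapsto V_2(h_0,w)+V_3(\kappa_\eps,u,w)$ on $\cE_0$ therefore has $L^2$ norm $O(\eps^{-1/2})$. It vanishes on $\Gamma$ by (\ref{null}). It also vanishes on $H_\phi$ if we restrict $F$ to a subspace, depending on $\eps$, of codimension at most $\dim H_\phi$. For such $F$, Proposition \ref{prop:lin} gives a smooth solution $h$ of (\ref{heq}), linear in $F$, with $\|h-h_0\|=O(\eps^{-1/2})$.

On the support of $\lambda_\eps$ we have $h_0=\cL_kq_-$, and $\eps\cL_kq_-=q[\mu F_-']+O(\sqrt\eps)$ in $L^2(K_\eps)$. So (\ref{limit}) and (\ref{Qmain}) give
\[ \eps^2\cQ(u,h)=2\{F_+,\mu F_-'\}+o(1). \]
Since $\mu\neq0$, the form on the right has signature $(2N,2N)$. Thus $\cQ$ has a positive subspace of dimension at least $2N-\dim H_\phi$, for every $N$.
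\end{proof}

\section{The nonlinear problem}

\subsection{Reduction to finite dimensions}

Use Hodge theory to identify $\cD$ with the space of closed and co-closed $3$-forms, so that $\cC\cap\Gamma^\perp=\cD\oplus T$ and $X=(\cD\cap\cE)\oplus T$. Fix any integer $s\geq5$. For small $u\in\cD^s\oplus T^s$ put
\[ \cF(u)=\Pi\left(*\Theta(\phi+u)\right)\in T^s. \]
This is a smooth map, with $\cF(0)=0$ and derivative $R$ at $0$. For $w\in T$ the number $\langle\cF(u),w\rangle$ is the derivative of $V$ at $\phi+u$ in the direction $w$.

We use the slice theorem of \cite{D}, Propositions 6 and 7, which follows \cite{FLS}. It says that each $3$-form close to $\phi$ in $L^2_s$ is carried to a form $\phi+u$, with $u$ small and $\pi_7d^*u=0$, by a unique element of the identity component of the $L^2_{s+1}$ diffeomorphisms fixing $\dM$. The form $u$ depends continuously on the original one.

\begin{prop}\label{prop:chart}
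The small zeros $u$ of $\cF$ whose component $\theta\in\cD^s$ is smooth are themselves smooth. They correspond bijectively, by $u\mapsto\phi+u$, to a neighbourhood of $\phi$ in $\cM$. The inverse correspondence is continuous into $L^2_s$, and $b(\phi+u)=b(\phi)+\theta$. If the derivative of $\cF$ at such a zero maps $X^s$ onto $T^s$, then $O_{\phi+u}=0$.
\end{prop}
\begin{proof}
By (\ref{split}) and diffeomorphism invariance, $\cF(u)=0$ if and only if $d\Theta(\phi+u)=0$. Smoothness is the regularity statement of \cite{D}, Section 4.2, which in our terms goes as follows. Proposition \ref{prop:lin} bounds the $L^2$ norm of any $h\in\cE_0^0$ by the norms of $V_2(h,\cdot)$ on $\cE_0^0$ and of $\langle h,\cdot\rangle$ on $\Gamma^0\oplus H_\phi$. This bound survives a $C^0$-small change in the coefficients of $V_2$. Applied to difference quotients along flows tangent to $\dM$, which preserve $\cE_0$, it gains one tangential derivative of $u-\theta$ at a time. Normal derivatives are recovered from the equations, whose symbol is close to that of (\ref{system}).

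The description of $\cM$ now follows from the slice theorem, since an isometry between smooth metrics is smooth. For the last statement, the discussion after (\ref{split}) identifies $O_{\phi+u}$ with a subspace of $T^0$ orthogonal to the image of $X^s$ under the derivative.
\end{proof}

For small $x\in H_\phi$ and $\theta\in\cD^s$, the implicit function theorem gives a unique small $u(x,\theta)\in x+\theta+(T^s\cap H_\phi^\perp)$ such that
\[ \Phi(x,\theta)=\cF(u(x,\theta)) \]
lies in $H_\phi$. The zeros of $\cF$ correspond to those of $\Phi$, and $\partial_x\Phi=J(\phi+u(x,\theta))$. So a nearby solution is degenerate exactly when $\partial_x\Phi$ is singular.

The results of Section 4 will be applied through the following lemma. The principle that quadratic maps of large index have regular zeros comes from control theory (\cite{AS}, Chapter 20).

\begin{lem}\label{lem:zero}
Let $f$ be a smooth map between Hilbert spaces, defined near $0$, with $f(0)=0$. Suppose that $Df(0)$ has closed image of finite codimension $m$, and let $Q$ be the quadratic map from its kernel to its cokernel given by the second derivative. Let $W$ be a linear subspace of the kernel on which $\xi\circ Q$ has infinite index for every non-zero linear functional $\xi$.

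Then for each $u\in W$ with $Q(u)=0$ there is a curve of zeros $u_t=tu+O(|t|^{4/3})$ of $f$, such that $Df(u_t)$ is surjective for small $t\neq0$. The curve can be taken in the sum of a finite-dimensional subspace of $W$ and any given closed complement of the kernel.
\end{lem}
\begin{proof}
We claim that $Q$ maps every subspace $W'\subset W$ of finite codimension onto $\bR^m$. The set $Q(W')$ lies in no closed half-space through $0$, so finitely many of its elements generate $\bR^m$ as a convex cone. Applying this repeatedly, we find finite-dimensional subspaces $W_1,\dots,W_m\subset W'$, mutually orthogonal for $Q$, such that each $Q(W_i)$ generates $\bR^m$. The colourful Carath\'eodory theorem \cite{Ba} says that a vector in the convex cone generated by each of $m$ subsets of $\bR^m$ is a non-negative combination of one element from each. So every vector has the form $\sum c_iQ(w_i)=Q(\sum\sqrt{c_i}\,w_i)$, which proves the claim.

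We can therefore choose $w_0,\dots,w_m\in W$, orthogonal for $Q$ to each other and to $u$, such that $Q(w_1),\dots,Q(w_m)$ is a basis and $\sum_{i=0}^mQ(w_i)=0$. Solving in the given complement reduces the equation $f=0$ to $\bar f=0$, where $\bar f$ maps the kernel to the cokernel and equals $\frac12Q$ up to third order terms. The map
\[ (r,c)\mapsto r^{-8}\bar f\Bigl(r^3u+r^4\bigl(w_0+\sum_{i\geq1}c_iw_i\bigr)\Bigr) \]
extends smoothly to $r=0$, where it equals $\frac12\sum_{i\geq1}(c_i^2-1)Q(w_i)$. Its regular zero $c=(1,\dots,1)$ persists for small $r$, and we put $t=r^3$.
\end{proof}

\begin{thm}\label{thm:cone}
An element $u\in Z$ is the derivative at $t=0$, in the $C^\infty$ topology, of a family of cohomologous solutions $\phi_t$ with $\phi_0=\phi$ if and only if
\[ V_3(\lambda,u,u)=0\quad\text{for all }\lambda\in O_\phi. \]
In that case the family can be chosen with $O_{\phi_t}=0$ for $t\neq0$. The condition holds for every $u\in Z$ if and only if $O_\phi=0$.
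\end{thm}
\begin{proof}
Given such a family and $\lambda\in O_\phi$, we have
\[ 0=\int_M\lambda\wedge\Theta(\phi_t)=V_2(\lambda,\phi_t-\phi)+\tfrac12t^2V_3(\lambda,u,u)+o(t^2). \]
The first term on the right is zero because $\phi_t-\phi$ is exact, so the condition is necessary.

For the converse we may assume that $u\in X$, since a component in $\Gamma$ is produced by a flow. Apply Lemma \ref{lem:zero} to the restriction of $\cF$ to $X^s$, with $W=Z\cap X$ and the image of $G$ as complement. The cokernel is $O_\phi$, and the hypothesis is Proposition \ref{prop:index}. The resulting zeros have smooth components in $\cD^s$, so by Proposition \ref{prop:chart} they give smooth solutions $\phi_t$, with $O_{\phi_t}=0$ for $t\neq0$. The choices do not depend on $s$. By uniqueness in the implicit function theorem, larger values of $s$ give the same germ of a curve, so $(\phi_t-\phi)/t\to u$ in $C^\infty$. The last statement follows from Proposition \ref{prop:index}.
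\end{proof}

\subsection{Generic solutions}

For $c\in H^3(M)$ let $\cD_c\subset\cD$ be the affine subspace defined by the forms in the class $c$.

\begin{thm}\label{thm:generic}
\begin{enumerate}
\item The non-degenerate solutions form an open set, and every solution is a $C^\infty$ limit of non-degenerate solutions in its own cohomology class.
\item The boundary values of the degenerate solutions form a meagre subset of $\cD$, which meets each $\cD_c$ in a meagre subset of $\cD_c$.
\end{enumerate}
\end{thm}
\begin{proof}
Openness was noted in Section 2. Theorem \ref{thm:cone}, with $u=0$, approximates any solution by cohomologous ones with zero obstruction space. Proposition \ref{prop:shrink} approximates each of these by cohomologous non-degenerate solutions.

For the second item it suffices to treat the solutions near a given $\phi$, since the space of solutions is second countable. Let $n=\dim H_\phi$, which we may assume to be positive. For a unit vector $\xi\in H_\phi$ consider $\Phi_\xi=\langle\xi,\Phi\rangle$ as a function on $H_\phi\times(\cD\cap\cE)$. Its derivative at the origin is $V_2(\xi,\theta)$, which is non-zero unless $\xi\in O_\phi$. If $\xi\in O_\phi$, its Hessian is the pull-back of $V_3(\xi,\cdot,\cdot)$ by the derivative of $u(x,\theta)$. The image of that derivative contains $Z\cap X$, so the Hessian has infinite rank by Proposition \ref{prop:index}.

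By compactness of the unit sphere there is thus a finite-dimensional space $P\subset\cD\cap\cE$ with the following property. For every unit $\xi$, in the directions of $H_\phi\times P$, either the derivative of $\Phi_\xi$ is non-zero or its Hessian has rank at least $2n$. This holds at the origin, and hence on a neighbourhood of a set $|x|\leq\delta$, $\|\theta\|_{L^2_s}\leq\delta$. Let $\Sigma$ be the set of $\theta$ in this ball for which $\Phi=0$ and $\det\partial_x\Phi=0$ at some $|x|\leq\delta$. It is closed.

Restrict $\theta$ to any translate $P'$ of $P$. The triples $(x,\theta,\xi)$ form a manifold of dimension $\dim P+2n-1$. Those with $d\Phi_\xi=0$ lie locally in submanifolds of codimension $2n$, so they project to a null set in $P'$. At the other points $(x,\theta)$ the map $\Phi$ is a submersion. Its zero set there is a manifold, and the zeros with $\partial_x\Phi$ singular are the critical points of the projection from this manifold to $P'$. By Sard's Theorem they also project to a null set. So $\Sigma$ meets every translate of $P$ in a null set, and it is therefore nowhere dense in $\cD$ and in each cohomology class.
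\end{proof}

\subsection{Degenerate solutions}

\begin{prop}\label{prop:deg}
Every degenerate solution is a $C^\infty$ limit of cohomologous solutions $\phi'$ with $H_{\phi'}\neq0$ and $O_{\phi'}=0$.
\end{prop}
\begin{proof}
There is nothing to prove if $O_\phi=0$. Otherwise, by Proposition \ref{prop:shrink}, we may assume that $H_\phi=O_\phi\neq0$. Fix a non-zero $\kappa\in O_\phi$ and define, for any $s\geq5$,
\[ f:X^s\times T^s\to T^s\times T^s,\qquad f(u,h)=\bigl(\cF(u),\,D\cF(u)(\kappa+h)\bigr). \]
Then $f(0)=0$. The inner product of $Df(0)(u,h)$ with a pair $(y,\lambda)$ is
\[ V_2(y,u)+V_3(\kappa,\lambda,u)+V_2(\lambda,h). \]
On $T^s\times T^s$ this derivative is triangular with $R$ on the diagonal, and so is its adjoint. By Proposition \ref{prop:lin}, the image of $Df(0)$ is thus the annihilator of a finite-dimensional space of smooth pairs $(y,\lambda)$. The formula shows that these are the pairs with $\lambda\in H_\phi=O_\phi$ which satisfy (\ref{yeq}). The smooth elements of the kernel form $\cN\cap(X\times T)$, and the second derivative of $f$, paired with $(y,\lambda)$, is $\cQ$.

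If $\lambda\neq0$ then $\cQ$ has infinite index by Proposition \ref{prop:index2}. If $\lambda=0$ and $y\neq0$ then $y\in O_\phi$ and $\cQ=V_3(y,u,u)$. This has infinite index by Proposition \ref{prop:index}, since $u$ ranges over a subspace of finite codimension in $Z\cap X$. So we can apply Lemma \ref{lem:zero}, with zero initial direction. We choose the complement of the kernel inside the sum of $T^s\times T^s$ and a finite-dimensional space of smooth forms.

We obtain arbitrarily small zeros $(u,h)$ of $f$ at which $Df$ is surjective. By Proposition \ref{prop:chart}, $\phi'=\phi+u$ is a smooth solution with $O_{\phi'}=0$. The non-zero form $\kappa+h$ lies in the null space of the Hessian at $\phi'$ on $T^0$, so $H_{\phi'}\neq0$.
\end{proof}

\begin{thm}\label{thm:converse}
For any solution $\phi$ on $M$ the following are equivalent.
\begin{enumerate}
\item $H_\phi=0$.
\item The map $b$ is a homeomorphism from an open neighbourhood of $\phi$ in $\cM$ to an open subset of $\cD$.
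\item The map $b$ is injective on some neighbourhood of $\phi$.
\item The restriction of $b$ to some open neighbourhood of $\phi$ is an open map.
\end{enumerate}
\end{thm}
\begin{proof}
That the first condition implies the others is Donaldson's theorem. In our terms, if $H_\phi=0$ then $\Phi$ is the zero map of $\theta$ alone, so $b$ is injective near $\phi$. Applying the same reduction at each nearby solution, with $s$ arbitrarily large, shows that $b$ is also open there.

Now suppose that $H_\phi\neq0$ and let $U$ be any open neighbourhood of $\phi$ in $\cM$. We will show that $b$ is neither injective nor open on $U$. By Proposition \ref{prop:deg}, $U$ contains degenerate solutions with zero obstruction space. Replace $\phi$ by one of these for which $m=\dim H_\phi$ is least. Take $s$ so large that all solutions sufficiently close to $\phi$ in $L^2_s$ lie in $U$.

Since $O_\phi=0$, there is an $m$-dimensional space $P\subset\cD\cap\cE$ on which $\partial_\theta\Phi(0)$ is an isomorphism. Choose $v$ equal to $\nu$ on $\dM$ and with $\cL_v\phi\in X$. Then $\cL_v\phi\in Z\cap X$ corresponds to a vector $(x_*,\theta_*)$ in the kernel of $D\Phi(0)$. Solve the equation $\Phi(x,p+\tau\theta_*)=0$ for $p=g(x,\tau)\in P$. This gives a family of solutions $\phi(x,\tau)\in U$, all with zero obstruction space, and
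\[ b(\phi(x,\tau))=b(\phi)+g(x,\tau)+\tau\theta_*. \]
By Proposition \ref{prop:chart}, for fixed $\tau$ these are distinct points of $\cM$. They are all the points near $\phi$ with boundary value in $b(\phi)+\tau\theta_*+P$, and $x$ is a continuous function on $\cM$ near $\phi$. So it is enough to find a small $\tau$ for which $g(\cdot,\tau)$ is neither injective nor open on a small ball.

Write $J(x,\tau)=J(\phi(x,\tau))$, so that $\partial_xg=-(\partial_p\Phi)^{-1}J$. We have $J(0,0)=0$. By (\ref{schur}) and (\ref{hadamard}), the derivative of $J$ in the direction $(x_*,1)$ is positive definite. Along each nearby line in that direction $J$ therefore passes from negative definite to positive definite, and is singular somewhere. By the minimality of $m$ it is zero wherever it is singular. Thus $J$ vanishes on the smooth hypersurface $\{r=0\}$, where $r=\tr J$. It follows that
\[ \partial_xg=rA \]
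near the origin, for a smooth invertible matrix $A$, with columns $A_1,\dots,A_m$ say.

Suppose that $m\geq2$. Equality of mixed derivatives of $g$ gives $(\partial_ir)A_j=(\partial_jr)A_i$ on $\{r=0\}$, so $\partial_xr=0$ there. The $x$ directions are then tangent to this hypersurface, and hence $r(x,0)=0$ for all small $x$. So $g(\cdot,0)$ is constant.

Suppose that $m=1$, and work on a small square $|x|,|\tau|\leq\delta$. If every $g(\cdot,\tau)$ were injective, then $g(\delta,\tau)-g(-\delta,\tau)$ would have constant sign, and all these functions would be monotone in the same sense. This is impossible because $r$ takes both signs. So some $g(\cdot,\tau)$ is not injective. It then has an interior local extremum, so it is not open either.
\end{proof}

\section{Examples and questions}

The space $O_\phi$ vanishes if $\phi$ has no local symmetries. It also vanishes if $\pi_1(M,\dM)=0$, since there is then only one component $N_i$ in Section 4.1. In these cases Proposition \ref{prop:shrink} gives an explicit form of Theorem \ref{thm:generic}: moving the boundary inwards by any sufficiently small positive distance produces a non-degenerate solution. This applies, for instance, to every torsion-free $G_2$-structure on the closed $7$-ball.

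Next let $M$ be the flat shell between two concentric spheres in $\bR^7$, the degenerate example of \cite{D0}. Here $\cK$ is the constant system $\mathfrak g_2\ltimes\bR^7$, while $H^1(M,\dM)=\bR$ and $H^3(M,\dM)=0$. So $O_\phi$ has dimension $21$, corresponding to motions of one boundary sphere relative to the other. The same holds for every nearby domain in $\bR^7$, so no perturbation of the domain removes the degeneracy. By Theorem \ref{thm:cone}, an infinitesimal deformation is integrable exactly when it satisfies $21$ linearly independent quadratic equations. By Theorem \ref{thm:generic} the flat shell is nevertheless a limit of solutions at which the boundary value problem is well posed.

The map to $H^3(M,\dM)$ in Proposition \ref{prop:O} cannot be left out. On the product of a closed Calabi--Yau $3$-fold with an interval, translation along the interval gives a non-zero class in $H^1(M,\dM;\cK)$. Its image is the K\"ahler class, so it does not contribute to $O_\phi$. This agrees with the vanishing of $H_\phi$ in \cite{D}, Lemma 8.

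Our results do not assert that a solution exists for arbitrary boundary data. They do show that the set $b(\cM)$ of soluble data has dense interior, and that over a residual subset of $\cD$ the solutions are isolated and each persists under small changes of the data. We end with two questions that we have not settled.

\medskip
\noindent{\bf Question 1} {\it Near a solution with $O_\phi\neq0$, is the set of cohomologous solutions homeomorphic to a neighbourhood of the vertex in the quadratic cone of Theorem \ref{thm:cone}?}

\medskip
\noindent{\bf Question 2} {\it Theorem \ref{thm:converse} shows that $b$ fails to be open at points arbitrarily close to any degenerate solution. Can it be open at the degenerate solution itself, as would happen at a cusp?}

\begin{thebibliography}{99}

\bibitem{AS} A. Agrachev and Yu. Sachkov, {\it Control theory from the geometric viewpoint}, Springer, 2004.

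\bibitem{AH} Z. An and L.-H. Huang, {\it Local structure theory of Einstein manifolds with boundary}, arXiv:2405.17577.

\bibitem{An} M. Anderson, {\it On boundary value problems for Einstein metrics}, Geom. Topol. 12 (2008).

\bibitem{AMM} J. Arms, J. Marsden and V. Moncrief, {\it The structure of the space of solutions of Einstein's equations II}, Ann. Physics 144 (1982).

\bibitem{Ba} I. B\'ar\'any, {\it A generalization of Carath\'eodory's theorem}, Discrete Math. 40 (1982).

\bibitem{Bi} O. Biquard, {\it Continuation unique \`a partir de l'infini conforme pour les m\'etriques d'Einstein}, Math. Res. Lett. 15 (2008), arXiv:0708.4346.

\bibitem{Br} R. Bryant, {\it Some remarks on $G_2$-structures}, Proceedings of the G\"okova Geometry-Topology Conference 2005.

\bibitem{DK} D. DeTurck and J. Kazdan, {\it Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981).

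\bibitem{D0} S. Donaldson, {\it Boundary value problems in dimensions seven, four and three related to exceptional holonomy}, arXiv:1708.01649.

\bibitem{D} S. Donaldson, {\it An elliptic boundary value problem for $G_2$-structures}, Ann. Inst. Fourier 68 (2018), 2783--2809. Numbering as in arXiv:1801.01806.

\bibitem{FLS} J. Fine, J. Lotay and M. Singer, {\it The space of hyperk\"ahler metrics on a $4$-manifold with boundary}, Forum Math. Sigma 5 (2017).

\bibitem{Hi} N. Hitchin, {\it The geometry of three-forms in six and seven dimensions}, arXiv:math/0010054.

\bibitem{Ho} L. H\"ormander, {\it Linear partial differential operators}, Springer, 1963.

\bibitem{J} D. Joyce, {\it Compact manifolds with special holonomy}, Oxford University Press, 2000.

\bibitem{Kh} I. Khavkine, {\it Topology, rigid cosymmetries and linearization instability in higher gauge theories}, arXiv:1303.2406.

\bibitem{KV} R. Kohn and M. Vogelius, {\it Determining conductivity by boundary measurements}, I and II, Comm. Pure Appl. Math. 37 (1984) and 38 (1985).

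\bibitem{Mo} V. Moncrief, {\it Spacetime symmetries and linearization stability of the Einstein equations}, I and II, J. Math. Phys. 16 (1975) and 17 (1976).

\bibitem{No} K. Nomizu, {\it On local and global existence of Killing vector fields}, Ann. of Math. 72 (1960).

\bibitem{Sc} G. Schwarz, {\it Hodge decomposition: a method for solving boundary value problems}, Lecture Notes in Math. 1607, Springer, 1995.

\bibitem{Sm} S. Smale, {\it On the Morse index theorem}, J. Math. Mech. 14 (1965).

\bibitem{Wa} F. Warner, {\it The conjugate locus of a Riemannian manifold}, Amer. J. Math. 87 (1965).

\bibitem{Wh} B. White, {\it The space of $m$-dimensional surfaces that are stationary for a parametric elliptic functional}, Indiana Univ. Math. J. 36 (1987).

\end{thebibliography}

\end{document}
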